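\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\EG}{{\mathcal E}_{\mathcal G}}
\newcommand{\HmuG}{H_\mu^1(\mathcal G)}
\newcommand{\Hper}{\textup{(H$_{per}$)}}
\newcommand{\dx}{\,dx}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{An elementary approach to mass-constrained NLS ground states on periodic metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short, self-contained proofs of Dovetta's theorems on ground states of prescribed mass for the nonlinear Schr\"odinger energy on $\zz$-periodic metric graphs. In the $L^2$-subcritical regime, existence for every mass follows by testing the energy on a tent function. In the critical regime, existence and non-existence both follow by completing a square, with no use of rearrangements or of the modified Gagliardo--Nirenberg inequality. One compactness statement covers all cases, including the threshold masses.
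\end{abstract}

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation on a metric graph models waves in a thin branched structure (see \cite{BK} for the linear theory). Whether its energy has a minimizer of given mass depends on the shape of the graph. For graphs with finitely many edges, some of them unbounded, this dependence was analysed by Adami, Serra and Tilli \cite{AST15,AST17}. A general existence theory is developed in \cite{Hofmann}.

On periodic graphs, standing waves were obtained by bifurcation in \cite{PS} and by the Nehari method in \cite{Pankov}. The problem with prescribed mass was treated for the square grid in \cite{ADST}, and for general $\zz$-periodic graphs by Dovetta \cite{D}. His results are a starting point of later work on non-uniqueness \cite{D24} and on combined nonlinearities \cite{SV}.

In this paper we give simpler proofs of the three theorems of \cite{D}. Let $\G$ be a periodic graph, that is, a chain of copies of a compact graph (see Section~\ref{sec:periodic}). As in \cite{D}, $\G$ is connected and has a vertex of degree at least $3$. The space $H^1(\G)$ consists of the continuous real functions $u$ that are $H^1$ on each edge and satisfy $u,u'\in L^2(\G)$. We write $\|\cdot\|_q$ for the norm of $L^q(\G)$ and, for $p\in(2,6]$ and $\mu>0$, we set
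\[
E(u)=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p,\qquad
\HmuG=\{u\in H^1(\G):\|u\|_2^2=\mu\},\qquad
\EG(\mu)=\inf_{\HmuG}E .
\]
A \emph{ground state} of mass $\mu$ is a function in $\HmuG$ attaining this infimum. The first theorem concerns subcritical powers.

\begin{thm}[{\cite[Theorem 1.1]{D}}]\label{thm1}
If $\G$ is periodic, $2<p<6$ and $\mu>0$, then $-\infty<\EG(\mu)<0$ and a ground state of mass $\mu$ exists.
\end{thm}

For $p=6$, the \emph{critical mass} of $\G$ is
\begin{equation}\label{eq:muG}
\mu_\G=\sqrt{3/C_\G},\qquad\text{where}\quad
C_\G=\sup_{u\in H^1(\G)\setminus\{0\}}Q(u),\quad
Q(u)=\frac{\|u\|_6^6}{\|u\|_2^4\,\|u'\|_2^2}.
\end{equation}
It is to be compared with the critical masses of the half-line and of the line,
\[
\mu_{\rr^+}=\frac{\sqrt3\,\pi}{4},\qquad \mu_\rr=2\mu_{\rr^+}.
\]
An edge is \emph{terminal} if one of its endpoints has degree $1$. The graph satisfies \Hper{} if deleting the interior of an edge never leaves a compact connected component.

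\begin{thm}[{\cite[Theorem 1.2]{D}}]\label{thm2}
Let $\G$ be periodic and $p=6$.
\begin{itemize}
\item[(i)] Under \Hper, one has $\mu_\G=\mu_\rr$.
\item[(ii)] In the presence of a terminal edge, one has $\mu_\G=\mu_{\rr^+}$.
\end{itemize}
In both cases $\EG(\mu)=0$ for $\mu\le\mu_\G$, $\EG(\mu)=-\infty$ for $\mu>\mu_\G$, and there is no ground state of any mass.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{D}}]\label{thm3}
Let $\G$ be periodic and $p=6$. Assume that $\G$ has no terminal edge and that $\mu_\G<\mu_\rr$ (so that \Hper{} fails). Then the set of masses for which a ground state exists is exactly $[\mu_\G,\mu_\rr]$.
\end{thm}

Our proofs keep track of a single quantity, the height $M=\|u\|_\infty$. A ground state exists as soon as, along some minimizing sequence, $M$ stays away from $0$ and $+\infty$ (Proposition~\ref{prop:compact}).

For Theorem~\ref{thm1}, the point is then to show that $\EG(\mu)<0$. In \cite{D} this is done by cutting a soliton into pieces, placing them on selected edges, and tuning its mass through the analysis of a series. We use instead a wide tent function, and need only the linear volume growth of $\G$.

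The larger saving is at $p=6$. There, \cite{D} relies on two kinds of rearrangement with their equality cases, on the sharp Gagliardo--Nirenberg inequalities on $\rr$ and $\rr^+$, on the modified Gagliardo--Nirenberg inequality of \cite[Lemma 4.4]{AST17}, and on an auxiliary graph with doubled edges. We replace all of these by the observation that $6E(u)+\mu M^4$ is the integral of the nonnegative density
\[
3|u'|^2+u^2(M^4-u^4),
\]
which dominates an exact derivative. We use only basic facts on Sobolev functions of one variable, Gronwall's lemma and the one-dimensional area formula.

Several ingredients have earlier sources. Proposition~\ref{prop:compact} condenses the splitting argument of Brezis and Lieb \cite{BL}, as applied in \cite[Lemma 3.2]{ADST} and \cite[Proposition 3.1]{D}. Spreading out a test function is classical, and is done on the grid, with exponentials, in \cite{ADST}. Comparing a function with its maximum to get sharp inequalities on the line goes back to Sz.-Nagy \cite{Nagy}, and the completion of the square is the device known as the Bogomolny or Modica--Mortola trick (see e.g.\ \cite{Modica}). Counting preimages on graphs comes from \cite{Friedlander,AST15}, and the concentration argument giving \eqref{eq:infty} below is the usual one \cite{AST17,D}. What is new, to our knowledge, is the derivation of the whole critical theory from the above density, and in particular the two height estimates in Proposition~\ref{prop:height}.

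\medskip
Section~\ref{sec:periodic} recalls the definition of a periodic graph and collects the geometric facts we need. Theorem~\ref{thm1} is proved in Section~\ref{sec:sub}, and Theorems~\ref{thm2}--\ref{thm3} in Section~\ref{sec:crit}.

\section{Periodic graphs: definition and geometry}\label{sec:periodic}

We adopt the definition given in \cite[Section 2]{D}.

\begin{defn}
Let $\K$ be a metric graph with finitely many edges, each of finite length, and let $\sigma:D\to R$ be a bijection between two disjoint nonempty sets of vertices of $\K$. Take copies $\K_i$ of $\K$, $i\in\zz$, and for all $v\in D$ and $i\in\zz$ identify the copy of $v$ in $\K_i$ with the copy of $\sigma(v)$ in $\K_{i+1}$. The resulting graph $\G$ is called \emph{periodic}, with \emph{cell} $\K$.
\end{defn}

The shift $\tau:\K_i\to\K_{i+1}$ is an automorphism of $\G$ whose nonzero powers have no fixed point, and $\K_i\cap\K_j=\emptyset$ when $|i-j|\ge2$. Adding a vertex in the middle of each self-loop changes neither the function spaces nor the hypotheses of the theorems, so we assume that there are no self-loops.

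We denote by $\ell>0$ the least length of an edge, by $d$ the path distance, and by $|B_r|$ the total length of the ball $B_r$ of radius $r$ around a fixed vertex $o\in\K_0$. Paths are parametrized by arc length. A \emph{ray} is an injective path defined on $[0,+\infty)$, and a \emph{line} is an injective path defined on $\rr$.

\begin{prop}\label{prop:geom}
Let $\G$ be periodic.
\begin{itemize}
\item[(a)] There is $A>0$ such that $r\le|B_r|\le Ar$ for all $r\ge1$.
\item[(b)] There is a line $\Gamma$ such that $\Delta:=\sup_{x\in\G}d(x,\Gamma)$ is finite and infinitely many edges do not belong to $\Gamma$.
\item[(c)] Every $x\in\G$ is the origin of a ray. If $\G$ has no terminal edge, then $x$ is the origin of a ray and of an injective path of length $\ell$ that have only finitely many points in common.
\end{itemize}
\end{prop}

\begin{proof}
(a) A path from $o$ to $\K_i$ crosses an edge of each intermediate cell. Hence $B_r$ meets only the cells with $|i|\le r/\ell+1$, which gives the upper bound. The lower bound holds because $\G$ is connected and unbounded.

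(b) Among the paths joining some vertex $v$ to some translate $\tau^kv$, $k\neq0$, take one with the fewest edges. By minimality, no two of its vertices lie in the same $\tau$-orbit, except for the two endpoints. Its images under the powers of $\tau^k$ therefore form a line $\Gamma$. The function $d(\cdot,\Gamma)$ is continuous and $\tau^k$-invariant, hence bounded. A vertex of degree at least $3$ has an edge that does not belong to $\Gamma$, and neither do the images of this edge under the powers of $\tau^k$.

(c) To get a ray, go from $x$ to $\Gamma$ by a shortest path and then follow $\Gamma$. Now let $e$ be an edge containing $x$. The last point of the ray lying in $e$ is an endpoint $a$ of $e$, and we may replace the part of the ray before $a$ by the segment of $e$ from $x$ to $a$. Let $b$ be the other endpoint of $e$. If $e$ is not terminal, there is a second edge $e'$ at $b$. The ray does not use $e'$, because after $a$ it avoids $b$. Go from $x$ to $b$ along $e$, continue along $e'$, and stop when the total length is $\ell$.
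\end{proof}

\section{The subcritical regime $2<p<6$}\label{sec:sub}

\subsection{Preliminaries and a compactness criterion}

In this subsection $p\in(2,6]$. Let $u\in\HmuG$. The edges have finitely many different lengths, so $\|u\|_{L^\infty(e)}\le C\|u\|_{H^1(e)}$ with $C$ independent of the edge $e$. Thus $u$ tends to $0$ at infinity, and $|u|$ attains its maximum $M$. Integrating $(u^2)'$ along a ray from a maximum point gives $M^2\le2\|u\|_2\|u'\|_2$. Hence
\begin{equation}\label{eq:basic}
M^4\le4\mu\|u'\|_2^2,\qquad\text{and clearly}\qquad \|u\|_p^p\le\mu M^{p-2}.
\end{equation}

\begin{prop}\label{prop:compact}
Suppose that $u_n\in\HmuG$, $E(u_n)\to\EG(\mu)$, and the numbers $\|u_n\|_\infty$ stay in a compact subset of $(0,+\infty)$. Then $\EG(\mu)$ is finite and attained.
\end{prop}

\begin{proof}
By \eqref{eq:basic}, $\|u_n\|_p$ is bounded. So $\EG(\mu)$ is finite and $u_n$ is bounded in $H^1(\G)$. After shifting, each $|u_n|$ attains its maximum in $\K_0$. A subsequence converges to some $u$, weakly in $H^1(\G)$ and uniformly on each cell. In particular, $m:=\|u\|_2^2\in(0,\mu]$.

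The functional
\[
F(v)=E(v)-\frac{\EG(\mu)}{\mu}\|v\|_2^2
\]
is nonnegative on $\HmuG$, and $F(u_n)\to0$. Since $F(tv)=t^2F(v)+\frac1p(t^2-t^p)\|v\|_p^p$ for $t>0$, taking $v\in\HmuG$ and $t<1$ shows that
\begin{equation}\label{eq:Fpos}
F(w)>0\qquad\text{whenever }0<\|w\|_2^2<\mu.
\end{equation}

Next, $F(u_n)-F(u_n-u)\to F(u)$. For the quadratic terms this is weak convergence. For the remaining term, write
\[
|u_n|^p-|u_n-u|^p=g_nu,\qquad g_n=p\int_0^1|u_n-tu|^{p-2}(u_n-tu)\,dt.
\]
The functions $g_n$ are bounded in $L^2(\G)$ and tend to $|u|^{p-2}u$ uniformly on each cell, hence weakly in $L^2(\G)$. So $\int_\G g_nu\dx\to\|u\|_p^p$.

Finally, $\|u_n-u\|_2^2\to\mu-m<\mu$, so \eqref{eq:Fpos} gives $F(u_n-u)\ge0$ for large $n$. Therefore $F(u)\le0$. By \eqref{eq:Fpos} again $m=\mu$, and then $F(u)\le0$ says that $u$ is a ground state.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

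For $r\ge1$, consider the tent function $f=\max\{2r-d(o,\cdot),0\}$. It vanishes outside $B_{2r}$, satisfies $|f'|\le1$, and is at least $r$ on $B_r$. By Proposition~\ref{prop:geom}(a), $\|f'\|_2^2\le2Ar$ and $\|f\|_2^2\ge r^3$. The function $v=\sqrt\mu\,f/\|f\|_2$ has mass $\mu$, and H\"older's inequality on $B_{2r}$ gives $\mu\le(2Ar)^{1-2/p}\|v\|_p^2$. Hence, for every $p\in(2,6]$,
\begin{equation}\label{eq:tent}
\EG(\mu)\le E(v)\le\frac{A\mu}{r^2}-\frac{\mu^{p/2}}{p\,(2Ar)^{p/2-1}}.
\end{equation}
If $p<6$, then $p/2-1<2$ and the right-hand side is negative for large $r$.

Fix $\eta>0$ with $\EG(\mu)<-\eta$. By \eqref{eq:basic}, the height $M$ of any $u\in\HmuG$ with $E(u)\le-\eta$ satisfies
\[
\eta+\frac{M^4}{8\mu}\le\frac\mu pM^{p-2}.
\]
Since $0<p-2<4$, this confines $M$ to a compact subset of $(0,+\infty)$, and Proposition~\ref{prop:compact} applies. \qed

\section{The critical regime $p=6$}\label{sec:crit}

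From now on $p=6$. The constant $C_\G$ in \eqref{eq:muG} is finite by \eqref{eq:basic}, and letting $r\to+\infty$ in \eqref{eq:tent} gives $\EG(\mu)\le0$. On $\HmuG$ we have $6E(u)=\|u'\|_2^2\,(3-\mu^2Q(u))$, and $Q$ is homogeneous of degree $0$. Therefore
\begin{equation}\label{eq:sign}
\EG(\mu)=0\ \text{ if }\mu\le\mu_\G,\qquad
\EG(\mu)<0\ \text{ if }\mu>\mu_\G,\qquad
E>0\text{ on }\HmuG\ \text{ if }\mu<\mu_\G.
\end{equation}

We also recall why
\begin{equation}\label{eq:infty}
\EG(\mu)=-\infty\quad\text{if }\mu>\mu_\rr,\text{ or if }\mu>\mu_{\rr^+}\text{ and $\G$ has a terminal edge.}
\end{equation}
The function $\phi(x)=\sech^{1/2}(2x/\sqrt3)$ satisfies $3\phi'^2=\phi^2-\phi^6$. As $\int_0^\infty\sech=\pi/2=2\int_0^\infty\sech^3$, it has mass $\mu_{\rr^+}$ and zero energy on $\rr^+$, so $t\phi$ has negative energy for $t>1$. By density, each mass larger than $\mu_{\rr^+}$ is the mass of some $v\in H^1(\rr^+)$ with bounded support and negative energy. Passing to $v_\lambda(x)=\sqrt\lambda\,v(\lambda x)$ preserves the mass and multiplies the energy by $\lambda^2$. For large $\lambda$, we can place $v_\lambda$ on a terminal edge, with the origin at the vertex of degree $1$. We can also place its even extension, which has twice the mass, inside any edge. Extending by zero and letting $\lambda\to+\infty$ proves \eqref{eq:infty}.

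\medskip
We now come to the identity behind all the lower bounds. Let $u\in\HmuG$. Since $|u|$ has the same mass, energy and height as $u$, we may assume $u\ge0$. With $M=\|u\|_\infty$, define
\[
h=3|u'|^2+u^2(M^4-u^4),\qquad
\Phi(s)=2\sqrt3\int_0^st\sqrt{M^4-t^4}\,dt\quad(0\le s\le M).
\]
Then
\begin{equation}\label{eq:Phi}
\Phi(M)=\sqrt3\int_0^{M^2}\!\sqrt{M^4-y^2}\,dy=\mu_{\rr^+}M^4,\qquad
0\le\Phi'(s)\le2\sqrt3\,M^2s,
\end{equation}
and completing the square gives
\begin{equation}\label{eq:square}
h=\big|(\Phi\circ u)'\big|+\Big(\sqrt3\,|u'|-u\sqrt{M^4-u^4}\Big)^2.
\end{equation}
The area formula states that $\int_I g(v)|v'|\dx=\int_\rr g(t)\,\#v^{-1}(t)\,dt$ whenever $v$ is absolutely continuous on a compact interval $I$ and $g\ge0$ is Borel (see \cite[Chapter 3]{Leoni}). We apply it on each edge with $g=\Phi'$, disregarding the countably many values taken at vertices. With $N(t)=\#u^{-1}(t)$, we obtain
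\begin{equation}\label{eq:identity}
6E(u)+\mu M^4=\int_\G h\dx
=\int_0^M\Phi'(t)N(t)\,dt+\int_\G\Big(\sqrt3\,|u'|-u\sqrt{M^4-u^4}\Big)^2dx.
\end{equation}
Since $u$ tends to $0$ at infinity, and in particular at both ends of the line $\Gamma$,
\begin{equation}\label{eq:N}
N\ge1\ \text{ on }(0,M),\qquad N\ge2\ \text{ on }(0,T),\qquad\text{where }T=\max_\Gamma u.
\end{equation}
We keep this notation in the next two propositions.

\begin{prop}\label{prop:pos}
If $\mu\le\mu_{\rr^+}$, or if $\mu\le\mu_\rr$ and $\G$ satisfies \Hper, then $E(u)>0$ for every $u\in\HmuG$.
\end{prop}

\begin{proof}
Let $k=1$ in the first case and $k=2$ in the second, so that $\mu M^4\le k\Phi(M)$. We claim that $N\ge k$ a.e.\ on $(0,M)$. For $k=1$ this is \eqref{eq:N}. For $k=2$, suppose that some $t\in(0,M)$ has a single preimage $x$, interior to an edge $e$. The component of $\G\setminus\{x\}$ containing a maximum point of $u$ lies in the bounded set $\{u>t\}$, and it contains an endpoint of $e$. So deleting the interior of $e$ leaves a compact component, against \Hper. The claim follows.

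Suppose now that $E(u)\le0$. The left-hand side of \eqref{eq:identity} is then at most $k\Phi(M)$. Since $\Phi'>0$ on $(0,M)$, this forces
\[
N=k\ \text{ a.e.\ on }(0,M),\qquad \sqrt3\,|u'|=u\sqrt{M^4-u^4}\ \text{ a.e.\ on }\G.
\]
In particular $|u'|\le M^2u$, so $u$ vanishes nowhere, by Gronwall's lemma and connectedness. By Proposition~\ref{prop:geom}(b) and the decay of $u$, there is an edge not belonging to $\Gamma$ on which $0<u<T$. On that edge $u'\ne0$ a.e., so the values of $u$ in its interior fill an interval. Each of them is also taken twice on $\Gamma$. Thus $N\ge3$ on an interval, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mu_*=\mu_\rr$ in case (i) and $\mu_*=\mu_{\rr^+}$ in case (ii). For $\mu>\mu_*$ we have $\EG(\mu)=-\infty$ by \eqref{eq:infty}. For $\mu\le\mu_*$, Proposition~\ref{prop:pos} and the bound $\EG(\mu)\le0$ show that $\EG(\mu)$ is zero and is not attained. By \eqref{eq:sign}, $\mu_\G=\mu_*$.
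\end{proof}

For Theorem~\ref{thm3} we must bound the height of functions with negative energy from above and from below.

\begin{prop}\label{prop:height}
Let $u\in\HmuG$ and $M=\|u\|_\infty$.
\begin{itemize}
\item[(i)] If $\G$ has no terminal edge, then
\begin{equation}\label{eq:upper}
6E(u)\ge M^4\Big(\mu_\rr-\mu-\mu_{\rr^+}\,e^{(\mu-\ell M^2)/\sqrt3}\Big).
\end{equation}
\item[(ii)] If $E(u)\le0$, then
\begin{equation}\label{eq:lower}
\mu_\rr-\mu\le4\sqrt{\Delta\mu}\;M.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) Take the ray and the path of length $\ell$ given by Proposition~\ref{prop:geom}(c) at a maximum point of $u$. Along the ray $\Phi\circ u$ goes from $\Phi(M)$ to $0$, so by \eqref{eq:square} the integral of $h$ over the ray is at least $\Phi(M)$.

Identify the other path with $[0,\ell]$, so that $u(0)=M$. Since $u(\ell)$ need not vanish, we insert a weight that vanishes there:
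\[
q=\frac{M^2-u^2}{\sqrt3},\qquad w(x)=1-\exp\Big(-\int_x^\ell q(y)\,dy\Big).
\]
Then $0\le w\le1$, $w(\ell)=0$ and $w'=-(1-w)q$. By \eqref{eq:Phi}, $\Phi(u)\le\sqrt3M^2u^2$, so
\[
q\,\Phi(u)\le M^2u^2(M^2-u^2)\le u^2(M^4-u^4)\le h.
\]
Together with \eqref{eq:square}, this gives
\[
-\big(w\,\Phi(u)\big)'=(1-w)\,q\,\Phi(u)-w\,(\Phi\circ u)'\le(1-w)h+wh=h.
\]
We integrate and use $\int_0^\ell q\dx\ge(\ell M^2-\mu)/\sqrt3$ to find
\[
\int_0^\ell h\dx\ge w(0)\,\Phi(M)\ge\Big(1-e^{(\mu-\ell M^2)/\sqrt3}\Big)\Phi(M).
\]
As $h\ge0$, the two contributions add up to at most $\int_\G h\dx=6E(u)+\mu M^4$. Since $\Phi(M)=\mu_{\rr^+}M^4$, this is \eqref{eq:upper}.

(ii) We have $3\|u'\|_2^2\le\|u\|_6^6\le\mu M^4$. A maximum point of $u$ lies within distance $\Delta$ of $\Gamma$, so the Cauchy--Schwarz inequality along a shortest path yields
\[
M-T\le\sqrt\Delta\,\|u'\|_2\le\sqrt{\Delta\mu/3}\;M^2.
\]
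By \eqref{eq:identity}, \eqref{eq:N} and \eqref{eq:Phi},
\[
\mu M^4\ge2\Phi(T)\ge2\Phi(M)-4\sqrt3\,M^3(M-T)\ge\mu_\rr M^4-4\sqrt{\Delta\mu}\;M^5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{eq:sign} and \eqref{eq:infty}, there is no ground state if $\mu<\mu_\G$ or $\mu>\mu_\rr$.

Let $\mu_\G<\mu\le\mu_\rr$. By \eqref{eq:sign} there is $\eta>0$ with $\EG(\mu)<-\eta$. If $u\in\HmuG$ and $E(u)\le-\eta$, then \eqref{eq:upper} gives
\[
6\eta\le\mu_{\rr^+}M^4e^{(\mu-\ell M^2)/\sqrt3}.
\]
The right-hand side tends to $0$ both as $M\to0$ and as $M\to+\infty$, so Proposition~\ref{prop:compact} provides a ground state.

Finally, let $\mu=\mu_\G$. Take $\mu_n\in(\mu_\G,\mu_\rr)$ decreasing to $\mu_\G$ and, by \eqref{eq:sign}, functions $v_n\in H^1_{\mu_n}(\G)$ with $E(v_n)<0$. Since $\mu_\rr-\mu_n\ge\mu_\rr-\mu_1>0$, the heights $\|v_n\|_\infty$ are bounded above by \eqref{eq:upper} and bounded away from $0$ by \eqref{eq:lower}. Set $t_n=\sqrt{\mu_\G/\mu_n}$, so that $t_n\to1$ and $t_nv_n$ has mass $\mu_\G$. As $\|v_n\|_6$ is bounded by \eqref{eq:basic},
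\[
0=\EG(\mu_\G)\le E(t_nv_n)=t_n^2E(v_n)+\frac{t_n^2-t_n^6}{6}\|v_n\|_6^6\le o(1).
\]
Hence Proposition~\ref{prop:compact} applies to the sequence $t_nv_n$.
\end{proof}

We close with a shorter verification of the example given in \cite[Proposition 4.2]{D} to show that Theorem~\ref{thm3} is not vacuous. The test function is a variant of the one used there.

\begin{prop}
Let $\beta,\gamma,\delta>0$. Form $\G$ by attaching to the real line, at each point of $\delta\zz$, a signpost: an edge of length $\beta$ ending in a loop of length $2\gamma$. Then $\mu_\G<\mu_\rr$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the union of the real line and one signpost, and let $z$ be the point of its loop farthest from the line. With $\phi_\lambda(x)=\sqrt\lambda\,\phi(\lambda x)$, put $u=\phi_\lambda(d(z,\cdot))$ on $\mathcal S$, and extend $u$ continuously by a constant on each of the other signposts. On $\mathcal S$, each distance from $z$ in $I=[\gamma,\gamma+\beta]$ occurs once, and each other positive distance occurs twice. Recall that $\phi_\lambda$ has mass $\mu_{\rr^+}$ and zero energy on $\rr^+$, and that $3\phi_\lambda'^2=\phi_\lambda^2(\lambda^2-\phi_\lambda^4)$. Therefore
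\[
6E(u)\le-\int_I\phi_\lambda^2(\lambda^2-2\phi_\lambda^4)\dx,\qquad
\|u\|_2^2=\mu_\rr-\int_I\phi_\lambda^2\dx+2(\beta+2\gamma)\sum_{i\ge1}\phi_\lambda^2(\gamma+\beta+i\delta).
\]
With $\kappa=2\lambda/\sqrt3$, we have $\lambda e^{-\kappa x}\le\phi_\lambda^2(x)\le2\lambda e^{-\kappa x}$ for $x\ge0$. So $E(u)<0$ for large $\lambda$. Moreover, the series is at most $2\beta^{-1}(e^{\kappa\delta}-1)^{-1}\int_I\phi_\lambda^2\dx$, so $\|u\|_2^2<\mu_\rr$ for large $\lambda$. By \eqref{eq:sign}, $\mu_\G<\|u\|_2^2<\mu_\rr$.
\end{proof}

\end{document}
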